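\documentclass[oneside]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Short Proofs for Dual Quotient Bundles]{Short Proofs of Degeneration and Rigidity for Dual Quotient Bundles on $G(2,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten and Turo showed that the coordinate ring of the dual quotient bundle on $G(2,n)$ has a Gr\"obner degeneration to an explicit Stanley-Reisner ring, and that it is rigid for $n\geq 6$. We give short, self-contained proofs of both theorems over an arbitrary field.
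\end{abstract}
\maketitle

\section{Introduction}
Let $\Q$ be the tautological quotient bundle on the Grassmannian $G(2,n)$. The total space of $\Q^*$ lies in $\PP^{\binom n2-1}\times\Aff^n$, and we write $J_n\subset S_n$ for its ideal. By a result of Sturmfels \cite[Proposition 3.7.4]{sturmfels}, the Grassmannian degenerates to a Stanley-Reisner scheme built from the complex $\A_n$ of non-crossing diagonals of an $n$-gon. Ilten and Turo found an analogue for $\Q^*$, in which $\A_n$ is replaced by a subdivision $\K_n$ of its suspension \cite[Theorem 3.1]{IT}. They used it to prove that $S_n/J_n$ is rigid for $n\geq 6$ \cite[Theorem 5.1]{IT}. These are the two main results of their paper, and we reprove both.

The initial ideal is computed in \cite{IT} by Buchberger's criterion, with Sturmfels' result handling the pairs of Pl\"ucker relations and four further families of S-polynomials reduced by hand. Our proof (Theorem \ref{thm:1}) uses no S-polynomials and does not assume Sturmfels' result. We regard three of the coordinates on $\Aff^n$ as marked copies of the sides of one triangle in the $n$-gon. A standard monomial then becomes a non-crossing diagram with marks in forced positions, and such a diagram is determined by its endpoints and its number of marks. The same argument shows that $J_n$ is prime, which in \cite{IT} takes a Jacobian calculation and the Cohen-Macaulay property.

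For rigidity (Theorem \ref{thm:2}), we keep from \cite{IT} two families of syzygies and the order in which a homomorphism $J_n\to S_n/J_n$ is corrected by derivations. The bulk of the proof there follows individual monomials through the normal forms of a succession of products. We replace this by one observation: the variable $x_{k(k+1)}$ is a non-zerodivisor modulo the $x_{ij}$ with $i<j\leq k$, provided that $k\leq n-2$. The Pl\"ucker relations are then handled by a single descending induction starting at $k=4$, which also accounts for the bound $n\geq 6$.

The basis of non-crossing monomials for $G(2,n)$ is classical \cite{RTW}, and it is standard to prove linear independence by comparing leading monomials in a parametrization. The closest precedent for our \S\ref{sec:initial} is the work of Petersen, Pylyavskyy, and Speyer \cite{PPS}, who treat flag varieties in this way; see Remark \ref{rem:pps}. Lemma \ref{lemma:cancel} adapts a familiar argument about ideals spanned by standard monomials, cf.~\cite{DEP}. Rigidity for Pl\"ucker algebras is due to Svanes \cite{svanes}, and \cite{CI} obtains further vanishing results from Bott's theorem. For related results on cluster algebras of finite type, see \cite{INT}. Our proofs depend on none of these works. We also make no use of the unobstructedness of $\K_n$, which \cite[\S 2.2]{IT} obtains from earlier work, and we do not reprove it.

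\section{Preliminaries}
Throughout, $\KK$ is any field, $n\geq 5$, and $[k]=\{1,\ldots,k\}$. We work in the ring
\[
S_n=\KK[x_{ij},y_1,\ldots,y_n]_{1\leq i<j\leq n},
\]
with the conventions $x_{ji}=-x_{ij}$ and $x_{ii}=0$.

\subsection{The complex $\K_n$}
An \emph{arc} is a pair $(i,j)$ with $1\leq i<j\leq n$; we call $i$ its left and $j$ its right endpoint. The arcs $(i,k)$ and $(j,l)$ \emph{cross} if $i<j<k<l$. The sides $(i,i+1)$ and $(1,n)$ of the $n$-gon cross nothing, and the other arcs are its diagonals.

The vertices of our simplicial complexes are variables of $S_n$, and the \emph{Stanley-Reisner ideal} of a complex is generated by the products over its non-faces. A face of a \emph{join} $\mcL*\mcL'$ is the union of a face of $\mcL$ and a face of $\mcL'$. The \emph{stellar subdivision} of $\mcL$ at an edge $e$, with new vertex $v$, consists of the faces $g\in\mcL$ not containing $e$, together with $g\cup\{v\}$ for each such $g$ with $g\cup e\in\mcL$.

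Let $\A_n$ be the complex whose vertices are the $x_{ij}$ indexed by diagonals, and whose faces are the sets without a crossing pair. Let $S^0$ consist of the two isolated vertices $y_1$ and $x_{1n}$. As in \cite{IT}, $\K_n$ is the stellar subdivision of $\A_n*S^0$ at $e=\{x_{1(n-1)},y_1\}$, with new vertex $y_n$. The remaining $2n-3$ variables $x_{12},x_{23},\ldots,x_{(n-1)n},y_2,\ldots,y_{n-1}$ are the vertices of a simplex $\Delta_{2n-4}$.

\begin{lemma}\label{lemma:sr}
The Stanley-Reisner ideal $M_n\subset S_n$ of $\K_n*\Delta_{2n-4}$ is generated by
\begin{equation}\label{eqn:monomials}
x_{ik}x_{jl}\ \ (i<j<k<l),\qquad x_{in}y_n\ \ (i\leq n-2),\qquad x_{1(n-1)}y_1,\qquad x_{1n}y_1.
\end{equation}
\end{lemma}
\begin{proof}
A set $g$ of vertices of $\A_n*S^0$ is a face of $\K_n$ exactly when it contains no crossing pair and neither $\{x_{1n},y_1\}$ nor $e$. For such $g$, we have $g\cup e\in\A_n*S^0$ exactly when $g$ avoids $x_{1n}$ and the diagonals $x_{2n},\ldots,x_{(n-2)n}$ which cross $x_{1(n-1)}$. Joining with a simplex creates no new minimal non-faces.
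\end{proof}

We call a monomial \emph{standard} if it does not lie in $M_n$.

\subsection{Equations for $\Q^*$}
Let $J_n\subset S_n$ be generated by the quadrics
\[
\Phi_{ijkl}=x_{ij}x_{kl}-x_{ik}x_{jl}+x_{il}x_{jk},\qquad\qquad f_i=\sum_{j=1}^n x_{ij}y_j,
\]
and set $R=S_n/J_n$. The Pfaffian $\Phi_{ijkl}$ is alternating in its indices, and for $I=\{i<j<k<l\}$ we also denote it by $\Phi_I$. The Pfaffians say that $(x_{ij})$ is the Pl\"ucker vector of a plane, namely the row space of the matrix $(x_{ij})$, and the $f_i$ say that $y$ annihilates this plane. Thus the zero set of $J_n$ in $\PP^{\binom n2-1}\times\Aff^n$ is $\Q^*$. We will see that $J_n$ is prime, so it is the full ideal of $\Q^*$.

\section{The Initial Ideal}\label{sec:initial}
Call a term order on $S_n$ \emph{adapted} if the leading monomials of the $\Phi_I$ and of $f_1,\ldots,f_n$ are those listed in \eqref{eqn:monomials}. The order of \cite[\S 3]{IT} compares monomials by the following criteria in turn:
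\begin{enumerate}[(i)]
\item total degree;
\item degree in $y_2,\ldots,y_{n-1}$, with higher degree counting as smaller;
\item degree in $x_{(n-1)n}$, with higher degree counting as smaller;
\item lexicographic order on the $y$-part, with $y_n\succ y_1\succ y_2\succ\cdots\succ y_{n-1}$;
\item a term order on the $x$-part which selects the crossing term of each $\Phi_I$.
\end{enumerate}
For (v) one may refine the weights $\sqrt{j-i}$ on the $x_{ij}$, since the square root is increasing and strictly concave. This order is adapted. Indeed, no crossing term involves $x_{(n-1)n}$, so crossing terms lead in the Pfaffians. In $f_i$, only $x_{i1}y_1$ and $x_{in}y_n$ survive (ii). The latter wins by (iv) if $i\leq n-2$, loses by (iii) if $i=n-1$, and is absent if $i=n$.

\begin{thm}[{cf.~\cite[Theorem 3.1]{IT}}]\label{thm:1}
For every adapted term order, $J_n$ has initial ideal $M_n$, the Stanley-Reisner ideal of $\K_n*\Delta_{2n-4}$. Moreover, $J_n$ is prime.
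\end{thm}

We prepare for the proof by parametrizing the zero set of $J_n$. In the polynomial ring $B=\KK[a_1,\ldots,a_n,b_1,\ldots,b_n,z_2,\ldots,z_{n-1}]$, set $v_i=(a_i,b_i)$ and $p_{ij}=\det(v_i,v_j)$. Define a $\KK$-algebra homomorphism $\phi:S_n\to B$ by $x_{ij}\mapsto p_{ij}$ and
\[
y_r\mapsto p_{1n}z_r\quad(1<r<n),\qquad
y_n\mapsto-\sum_{r=2}^{n-1}p_{1r}z_r,\qquad
y_1\mapsto-\sum_{r=2}^{n-1}p_{rn}z_r.
\]
The Pl\"ucker relation gives $\phi(\Phi_I)=0$. Cramer's rule $p_{1n}v_r=p_{rn}v_1+p_{1r}v_n$ gives $\sum_j\phi(y_j)v_j=0$, and taking the determinant with $v_i$ gives $\phi(f_i)=0$. Hence $\phi(J_n)=0$.

Order the monomials of $B$ lexicographically, with
\[
z_{n-1}>\cdots>z_2>a_1>\cdots>a_n>b_1>\cdots>b_n.
\]
For a monomial $m\in S_n$, let $\mu(m)$ be the leading monomial of $\phi(m)$. The map $\mu$ is multiplicative, $\mu(x_{ij})=a_ib_j$ for $i<j$, and
\begin{equation}\label{eqn:mu}
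\begin{gathered}
\mu(y_r)=\mu(x_{1n})\,z_r\quad(1<r<n),\\
\mu(y_n)=\mu(x_{1(n-1)})\,z_{n-1},\qquad
\mu(y_1)=\mu(x_{(n-1)n})\,z_{n-1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma:inj}
A standard monomial $m$ is determined by $\mu(m)$.
\end{lemma}
\begin{proof}
For $2\leq r\leq n-2$, the exponent of $y_r$ in $m$ is that of $z_r$ in $\mu(m)$, so we may divide out these variables. Now draw an unmarked arc $(i,j)$ for each factor $x_{ij}$ of $m$. For each factor $y_{n-1}$, $y_n$, or $y_1$, draw a \emph{marked} arc
\begin{equation}\label{eqn:triangle}
(1,n),\qquad (1,n-1),\qquad\text{or}\qquad (n-1,n),
\end{equation}
respectively. By \eqref{eqn:mu}, the monomial $\mu(m)$ records the multiset of left endpoints, the multiset of right endpoints, and the number $d$ of marks. No two arcs in this diagram cross. For unmarked arcs this is immediate from \eqref{eqn:monomials}. A marked arc could only be involved in a crossing of $(1,n-1)$ with some $(i,n)$, $2\leq i\leq n-2$, and this is excluded because $x_{in}y_n\in M_n$.

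The endpoints determine the multiset of arcs. To see this, let $i$ be the largest left endpoint and $j$ the smallest right endpoint greater than $i$. If $(i,j)$ did not occur, there would be arcs $(i',j)$ and $(i,j')$ with $i'<i<j<j'$, and these cross. We may therefore remove one copy of $(i,j)$ and continue by induction.

Finally, $d$ determines the marks. Since $m$ is not divisible by $x_{1n}y_n$, $x_{1n}y_1$, or $x_{1(n-1)}y_1$, an arc in the list \eqref{eqn:triangle} can have a marked copy only if all copies of the earlier arcs in that list are marked. So the marks sit on the first $d$ copies of these three arcs, taken in the order \eqref{eqn:triangle}.
\end{proof}

\begin{ex}
Take $n=6$ and $\mu(m)=a_1^3a_5b_5^2b_6^2z_5^2$. The arcs are $(1,6)$, $(1,5)$, $(1,5)$, $(5,6)$, and the first two are marked. Thus $m=y_5y_6x_{15}x_{56}$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:1}]
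Division by the $\Phi_I$ and $f_i$ shows that the standard monomials span $R$. By Lemma \ref{lemma:inj}, their images under $\phi$ have distinct leading monomials and so are linearly independent. Hence they form a basis of $R$, and $\phi$ embeds $R$ in the domain $B$. The initial ideal of $J_n$ contains $M_n$, and the monomials outside it also form a basis of $R$, so it equals $M_n$.
\end{proof}

\begin{rem}\label{rem:pps}
The ring $R$ is the bigraded coordinate ring of the variety of flags of type $(2,n-1)$, with $y_r$ corresponding up to sign to the Pl\"ucker coordinate indexed by $[n]\setminus\{r\}$. After the relabelling $i\mapsto i+2$ modulo $n$, the monomials \eqref{eqn:monomials} become the crossing pairs in the sense of \cite[\S 2]{PPS}. Over $\mathbb{C}$, the standard monomials are therefore a case of the non-crossing bases of \cite{PPS}. Those bases come from the sagbi property of the Pl\"ucker coordinates and a triangulation of the Gelfand-Tsetlin cone, neither of which is needed above.
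\end{rem}

\section{Syzygies}
We will use two kinds of relations among the generators of $J_n$, both of which appear in \cite[\S 4]{IT}.

\begin{lemma}
For any five-element set $E\subseteq[n]$ and any $r\in E$, there are signs such that
\begin{equation}\label{eqn:syz1}
\sum_{i\in E\setminus\{r\}}\pm\, x_{ri}\Phi_{E\setminus\{i\}}=0.
\end{equation}
For any $i,j,k\in[n]$,
\begin{equation}\label{eqn:syz2}
x_{jk}f_i-x_{ik}f_j+x_{ij}f_k=\sum_{l=1}^n y_l\Phi_{ijkl}.
\end{equation}
\end{lemma}
\begin{proof}
In the exterior algebra over $S_n$ on $e_1,\ldots,e_n$, set $u=\sum_i x_{ri}e_i$ and $\omega=\sum_{i<j}x_{ij}e_i\wedge e_j$. The coefficient of $e_j\wedge e_k\wedge e_l$ in $u\wedge\omega$ is $\Phi_{rjkl}$, so \eqref{eqn:syz1} is the coefficient indexed by $E\setminus\{r\}$ in $u\wedge(u\wedge\omega)=0$. For \eqref{eqn:syz2}, compare the coefficients of $y_l$.
\end{proof}

\section{Rigidity}
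Each derivation $\partial\in\Der_\KK(S_n,S_n)$ induces a homomorphism $J_n\to R$, sending $f$ to the class of $\partial f$. The module $T^1(R)$ is the quotient of $\Hom_{S_n}(J_n,R)$ by these homomorphisms, and $R$ is \emph{rigid} if $T^1(R)=0$.

\begin{thm}[{\cite[Theorem 5.1]{IT}}]\label{thm:2}
If $n\geq 6$, then $T^1(S_n/J_n)=0$.
\end{thm}

We will make a given homomorphism vanish on one generator at a time. This can be done by subtracting a derivation as soon as its value on that generator lies in the ideal of suitable partial derivatives. The ideals that arise are
\[
P_k=\langle x_{ij}\ |\ i<j\leq k\rangle\qquad\text{and}\qquad N=\langle x_{2j}\ |\ j\neq 2\rangle,
\]
where $P_1=0$. A syzygy will give the required membership after multiplication by a variable, and the following lemma lets us cancel that variable.

\begin{lemma}\label{lemma:cancel}
For $1\leq k\leq n-2$, the variable $x_{k(k+1)}$ is a non-zerodivisor on $R/P_kR$. The variable $x_{34}$ is a non-zerodivisor on $R/NR$.
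\end{lemma}
\begin{proof}
Fix an adapted order, and let $P$ be $P_k$ or $N$. We first check that any generator $\Phi_I$ or $f_i$ whose leading monomial lies in $P$ is itself in $P$. If $a<b<c<d$ and $x_{ac}x_{bd}\in P_k$, then $c\leq k$, so $x_{ab},x_{ac},x_{bc}\in P_k$ and $\Phi_{abcd}\in P_k$. No $f_i$ has its leading monomial in $P_k$, since $k\leq n-2$. The generators with leading monomial in $N$ are $f_2$ and the $\Phi_I$ with $2\in I$, and these lie in $N$.

A division step replaces a monomial $m'm''$, where $m''$ is the leading monomial of a generator $F$, by $m'(m''\pm F)$. As $P$ is generated by variables, $m'm''\in P$ implies $m'\in P$ or $m''\in P$, and in either case the result is again in $P$. Hence $PR$ is spanned by the standard monomials in $P$, and by Theorem \ref{thm:1} the standard monomials outside $P$ form a basis of $R/PR$. The variable in the statement is not in $P$ and divides none of the monomials \eqref{eqn:monomials}, so multiplication by it maps this basis injectively into itself.
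\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\rho\in\Hom_{S_n}(J_n,R)$. We reduce $\rho$ to zero by subtracting derivations, beginning with the Pfaffians. By descending induction on $k=5,4,\ldots,1$, we arrange that
\begin{equation}\label{eqn:ind}
\rho(\Phi_I)=0\qquad\text{for all four-element sets } I\supseteq[k].
\end{equation}
For $k=5$ there is nothing to do. Suppose that $1\leq k\leq 4$ and that \eqref{eqn:ind} holds for $k+1$. Consider $I\supseteq[k]$ with $k+1\notin I$, and apply $\rho$ to \eqref{eqn:syz1} with $E=I\cup\{k+1\}$ and $r=k$. The terms with $i<k$ lie in $P_kR$, and those with $i>k+1$ vanish by induction. This leaves
\[
x_{k(k+1)}\,\rho(\Phi_I)\in P_kR.
\]
Since $k\leq 4\leq n-2$, Lemma \ref{lemma:cancel} gives $\rho(\Phi_I)\in P_kR$. Each generator $x_{ab}$ of $P_k$ equals $\pm\partial\Phi_I/\partial x_{cd}$, where $\{c,d\}=I\setminus\{a,b\}$. Subtracting an $S_n$-linear combination of these derivations $\partial/\partial x_{cd}$, we obtain $\rho(\Phi_I)=0$. As $[k]\cup\{c,d\}=I$, the variable $x_{cd}$ occurs in no other $\Phi_{I'}$ with $I'\supseteq[k]$, so the values of $\rho$ on those Pfaffians are unchanged. Treating each $I$ in turn completes the induction.

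Thus $\rho(\Phi_I)=0$ whenever $1\in I$. If $1\notin I$, then \eqref{eqn:syz1} with $E=I\cup\{1\}$ and any $r\in I$ gives $x_{1r}\rho(\Phi_I)=0$. Since $R$ is a domain, $\rho$ vanishes on all Pfaffians.

From now on we subtract only multiples of the $\partial/\partial y_j$, which preserves this vanishing. By \eqref{eqn:syz2},
\begin{equation}\label{eqn:f}
x_{jk}\rho(f_i)-x_{ik}\rho(f_j)+x_{ij}\rho(f_k)=0.
\end{equation}
For $(i,j,k)=(2,3,4)$ this gives $x_{34}\rho(f_2)\in NR$, so $\rho(f_2)\in NR$ by Lemma \ref{lemma:cancel}. As $\partial f_2/\partial y_j=x_{2j}$, we can arrange that $\rho(f_2)=0$. Then $(i,j,k)=(1,2,3)$ gives $x_{23}\rho(f_1)\in P_2R$, so $\rho(f_1)\in P_2R=x_{12}R$ by the same lemma. As $\partial f_1/\partial y_2=x_{12}$ and $\partial f_2/\partial y_2=0$, we can arrange that $\rho(f_1)=0$ as well. Now \eqref{eqn:f} with $(i,j)=(1,2)$ reads $x_{12}\rho(f_k)=0$ for every $k$, and hence $\rho=0$.
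\end{proof}

\begin{rem}
The hypothesis $n\geq 6$ was used only to cancel $x_{45}$ modulo $P_4$. For $n=5$ this is impossible, since $f_4\equiv x_{45}y_5$ modulo $P_4$. Accordingly, the non-trivial deformation of \cite[Remark 5.3]{IT} sends $\Phi_{1234}$ to $y_5$.
\end{rem}

\begin{rem}
If the $y_i$ and $f_i$ are omitted throughout, Lemma \ref{lemma:cancel} holds for all $k\leq n-1$. Like the proof in \cite{IT}, our argument for the Pfaffians then recovers Svanes' theorem \cite{svanes} for $G(2,n)$ with $n\geq 5$.
\end{rem}

\end{document}
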